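# A stable limit for the Rayleigh gas beyond the time scale of binary collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tagged particle moves by Newton's laws in a three-dimensional ideal gas with heavy-tailed velocities. The potential has range $\varepsilon$ and the gas has density $N$. Put $\delta=N\varepsilon^3$. We prove that the rescaled trajectory converges to an isotropic stable process on every diverging time scale of at most $\delta^{-1-\eta}$ mean free times, for some $\eta>0$. This includes scales on which the number of triple encounters diverges. The phase-space law converges in total variation, and we identify the fractional diffusion coefficient. We also derive the linear Boltzmann equation over $T$ mean free times with error $O(\delta|\log\delta|(1+T))$. The previous results, due to Matthies and Syntaka, reach fewer than $\varepsilon^{-2/9}$ mean free times, with error $\varepsilon^{1/6}T^{3/4}$.

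## 1. Results

### 1.1 The model

As in [MS], fix $n\in(3,5]$ and $q\in(4,\frac{4n}{n-1})$. Put $\langle v\rangle=\sqrt{1+|v|^2}$ and
$$s=n-1,\qquad a=\frac4s\in[1,2),\qquad \alpha=q-4+a,\qquad \gamma=\frac\alpha a=1+\frac{(q-4)(n-1)}4\in(1,2).$$

All particles have mass one. The tagged particle $(x(t),v(t))$ interacts with each background particle through $U(|\cdot|/\varepsilon)$, where $U(r)=(r^{-s}-1)_+$. Background particles do not interact with each other. Initially they form a Poisson process on $\mathbb R^3\times\mathbb R^3$ with intensity $Ng(w)\,dx\,dw$. Here $g$ is a radial probability density with
$$g(w)\asymp\langle w\rangle^{-q},\qquad |w|^qg(w)\to g_\infty\quad(|w|\to\infty).$$
This includes the density of [MS]. The tagged particle has initial density $f_0$, independently of the background, and law $\hat f_t$ at time $t$. Set
$$c=N\varepsilon^2,\qquad \delta=N\varepsilon^3.$$

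If a tangential contact or an accumulation of contacts occurs, the motion may be continued in any measurable way. These events are included in our error probabilities.

Let $v',w'$ be the outgoing velocities of a two-body encounter with incoming velocities $v,w$ and impact parameter $\varepsilon b$. Here $u=v-w$, $b\perp u$ and $|b|<1$. The *Boltzmann process* is the velocity jump process with generator
$$L\phi(v)=\iint(\phi(v')-\phi(v))\,|u|\,g(w)\,db\,dw .$$
Let $f_t$ be the joint law of position and velocity when the generator is $cL$. It solves $\partial_tf+v\cdot\nabla_xf=cL^*f$.

### 1.2 Previous results

The best results I know for this model are those of Matthies and Syntaka [MS]. Their Theorem 1.1 states that
$$\|\hat f_t-f_t\|_{L^1}\le C\varepsilon^m\qquad\text{for } ct\le\varepsilon^{4m/3-2/9},\quad 0<m<1/6.$$
Their Theorem 1.2 combines this with the weak convergence theorem of Mellet, Mischler and Mouhot [MMM] to obtain fractional diffusion at times $c^{\gamma-1}\tau$. That argument needs $c^\gamma\ll\varepsilon^{-2/9}$.

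For hard spheres, kinetic and ordinary diffusion limits are in [MST, MS2, BGS, F]. A mean-field limit in dimension at least four is in [BL]. For fixed hard scatterers, Lutsko and Tóth [LT] prove a Brownian limit up to $o(\delta^{-2}|\log\delta|^{-2})$ mean free times. None of these treats a stable limit.

One point in [MS] needs correction. That paper uses a bounded collision kernel, obtained by linearising at zero impact parameter. The total cross-section of $U$ is $\pi$, so the actual collision frequency is
$$\nu(v)=\pi\int|v-w|g(w)\,dw\asymp\langle v\rangle .$$
We work with the exact kernel and use no result of [MS] or [MMM]. The exponent $\gamma$ of [MS] turns out to be correct.

### 1.3 New results

**Theorem 1.** Let $\eta=(q-4)^2/20000$. Suppose that
$$c\to\infty,\qquad c^\gamma\le\delta^{-1-\eta}.\tag{1.1}$$
Let $f_0$ be any probability density, and let $\kappa\in(0,\infty)$ be given by (1.2) below.

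**(a)** The process $\tau\mapsto x(c^{\gamma-1}\tau)-x(0)$ converges to the Lévy process with characteristic function $e^{-\kappa\tau|k|^\gamma}$. The convergence holds in finite-dimensional distributions, and in law in $L^p([0,\tau_0];\mathbb R^3)$ for all $1\le p<\infty$ and $\tau_0<\infty$.

**(b)** The Boltzmann process has a unique invariant probability density $F$. For every $\tau>0$,
$$\|\hat f_{c^{\gamma-1}\tau}-\rho(\tau,\cdot)F\|_{TV}\to0,$$
where $\partial_\tau\rho+\kappa(-\Delta)^{\gamma/2}\rho=0$ and $\rho(0,\cdot)=\int f_0\,dv$.

**(c)** If also $\delta c^\gamma\to\infty$, the number of triple encounters before time $c^{\gamma-1}$ tends to infinity in probability. A triple encounter is an occasion on which two background particles are within range of the tagged particle at once.

**Theorem 2.** Let $\delta\le1/2$, $c\ge1$, $t\ge0$, and put $\mathcal E=\delta|\log\delta|(1+ct)$.

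**(a)** There is a coupling with the following property. Outside an event of probability at most $C\mathcal E\iint\langle v\rangle f_0$, the mechanical trajectory on $[0,t]$ is the Boltzmann trajectory with the corresponding two-body encounter inserted at each jump.

**(b)** We have $\|\hat f_t-f_t\|_{TV}\le C\mathcal E\iint\langle v\rangle(f_0+|\nabla_xf_0|)\,dx\,dv$.

Condition (1.1) allows $c$ up to $\varepsilon^{-(1+\eta)/(1+\gamma+\eta)}$, compared with $\varepsilon^{-2/(9\gamma)}$ in [MS]. By Theorem 1(c), the time range of Theorem 2(a) is optimal up to the logarithm. Theorem 1 therefore goes beyond the reach of any comparison with binary collision histories. The value of $\eta$ is small and not optimised, and we do not reach the analogue of the scale in [LT].

Theorem 2(a) compares collision histories under the moment assumption of [MS]. The gradient in (b), which [MS] does not assume, only absorbs the shift in position caused by the duration of encounters.

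**The coefficient.** Define a decreasing function $\Phi:[0,\infty)\to(0,1]$ by
$$\Phi\big(x^{-1/s}\sqrt{1-x}\big)=\frac{sx}{2+(s-2)x},\qquad 0<x\le1 .$$
Then $\Phi(\xi)\asymp\langle\xi\rangle^{-s}$. Fix a unit vector $e$. For $\beta\in e^\perp$ put
$$\vartheta(\beta)=\int_0^{\pi/2}\Phi\Big(\frac{4^{-1/s}|\beta|}{\cos\psi}\Big)d\psi .$$
This function is integrable over $e^\perp$, since $s>2$.

Let $M(\beta)$ be $\cos\vartheta(\beta)$ times the rotation through $\vartheta(\beta)$ from $e$ towards $\beta$. Let $(\lambda_i,\beta_i)$ be a unit-intensity Poisson process on $\mathbb R_+\times e^\perp$. Put $G_\lambda=\prod_{\lambda_i\le\lambda}M(\beta_i)$, with later factors on the right. Define
$$\mathcal Y=\int_0^\infty|G_\lambda e|^{a-1}G_\lambda e\,d\lambda,\qquad A_0=\frac{4\pi g_\infty}{\alpha}\int\sin^\alpha\vartheta\,d\beta,$$
$$\kappa=\frac{\Gamma(1-\gamma)\cos(\pi\gamma/2)}{1+\gamma}\,A_0\,E|\mathcal Y|^\gamma.\tag{1.2}$$

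With $\Psi(p)=\int(1-\cos^p\vartheta)\,d\beta>0$, we have $E|G_\lambda e|^p=\exp(-\lambda\Psi(p))$. So $\mathcal Y$ has all moments. Also $E\mathcal Y=e/\Psi(a+1)\ne0$. Hence $0<\kappa<\infty$.

The constant $A_0$ measures the rate of large kicks, and $\mathcal Y$ is the rescaled displacement while the particle slows down after one.

**Methods.** Coupling by exploration of the environment follows the idea of [LT]. Regeneration is used for kinetic stable limits in [JKO]. We bound recollisions by the total curvature of the space-time path, which grows at a bounded mean rate even at high speed. To pass the time $1/\delta$, we keep three-body events in the comparison process and control their outcome by Liouville's theorem.

## 2. Two-body scattering

From now on we multiply lengths and times by $c$. The range becomes $\delta$ and the spatial density becomes $\delta^{-2}$. "The ball" is the ball of radius $\delta$ around the tagged particle. Constants do not depend on $\delta$, $c$ or time.

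Put $\mathbf e(v)=(1,v)/\langle v\rangle\in S^3$. A path with velocity $V$ has *variation* $D=|dV|$ and *turning* $\mathcal K=|d\mathbf e(V)|\le|dV|/\langle V\rangle$. These are measures in time. For a finite piece of path, the same letters denote their total masses.

Let $\theta$ be the angle between $u$ and $v'-w'$. Write
$$v'=v+h\omega,\qquad w'=w-h\omega,\qquad |\omega|=1,\qquad h=|u|\sin(\theta/2)=-u\cdot\omega .$$
Put $\beta=|u|^{a/2}b$ and $\bar h=|u|\min(1,\pi s|\beta|^{-s})$.

**Lemma 3.**

(i) An encounter lasts at most $C\delta/\langle u\rangle$, and both speeds stay at most $|v|+|w|$.

(ii) We have $\cos(\theta/2)\ge|b|$. For fixed $\beta$, $\theta/2\to\vartheta(\beta)$ as $|u|\to\infty$.

(iii) For the tagged particle during an encounter,
$$h\le D\le\bar h,\qquad \mathcal K\le C\min(1,\bar h/\langle v\rangle),\qquad \int|u|\bar h\,db\le C|u|^{2-a}.$$

(iv) Let $z$ be the common projection of $w$ and $w'$ on $\omega^\perp$. For fixed $v$,
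$$|u|\,db\,dw=4\sigma\,h\,dh\,d\omega\,dz,\qquad \sigma\le\frac{C\langle u\rangle^4}{(1+h\langle u\rangle)^{2+a/2}}.\tag{2.1}$$
The function $\sigma=\sigma(|u|,h)$ is positive and continuous for $0<h<|u|$.

*Proof.* Measure lengths and times in units of $\delta$, and write $b$ for $|b|$. Inside the ball, the relative position $y$ and its length $r$ satisfy
$$|\dot y|^2+4r^{-s}=|u|^2+4,\qquad \tfrac12(r^2)''=|\dot y|^2+2sr^{-s}\ge|u|^2+4 .$$
This and conservation of energy give (i).

Put $\varrho=r\sqrt{1-4U(r)/|u|^2}$ and $x=4r^{-s}/(|u|^2+4)$. Then
$$\varrho=\ell x^{-1/s}\sqrt{1-x},\qquad \ell=\Big(\frac4{|u|^2+4}\Big)^{1/s}\frac{\sqrt{|u|^2+4}}{|u|},\qquad \frac{d\log r}{d\log\varrho}=1-\Phi(\varrho/\ell).$$
The polar angle $\varphi$ satisfies $|d\varphi/dr|=b/(r\sqrt{\varrho^2-b^2})$. The total angle swept inside the ball is $2\arccos b-\theta$. Substituting $\varrho=b/\cos\psi$ gives
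$$\frac\theta2=\int_0^{\arccos b}\Phi\Big(\frac b{\ell\cos\psi}\Big)d\psi.\tag{2.2}$$
This proves (ii), and shows that the angle swept is less than $\pi$.

Since $\ddot r\ge2|U'|$, we have $D=\int|U'|\,dt\le|u|$. Since $dt=r^2d\varphi/(b|u|)$ and $r\ge b$, we also have $D\le\pi sb^{-s}/|u|$. Thus $D\le\bar h$. The integral bound in (iii) follows on changing variables to $\beta$.

The force turns monotonically in a plane through less than $\pi$. So almost every plane meets the curve traced by $V$ at most twice. The map $\mathbf e$ sends planes into great spheres, and Crofton's formula gives $\mathcal K\le2\pi$. If $\bar h\le\langle v\rangle/2$, then $\mathcal K\le2\bar h/\langle v\rangle$. This proves (iii).

Differentiating (2.2) gives
$$-\frac{\partial_b\theta}2=\frac{\Phi(1/\ell)}{\sqrt{1-b^2}}+\int_b^1\frac{|\Phi'(\varrho/\ell)|}{\ell\sqrt{\varrho^2-b^2}}\,d\varrho>0.\tag{2.3}$$
Put $\sigma=b/(\sin\theta\,|\partial_b\theta|)$. The impact-parameter area element is $4\sigma(h/|u|)\,d\omega$, and $dw=dh\,dz$ for fixed $\omega$. This gives the identity in (2.1), which is Carleman's representation. To bound $\sigma$, use $\sin\theta\asymp\theta(\pi-\theta)$.

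Suppose first that $|u|\le1$ or $b\ge1/2$. The integrand in (2.2) is then comparable to $\langle u\rangle^{-2}$. Hence
$$\theta\asymp\langle u\rangle^{-2}\sqrt{1-b^2},\qquad \pi-\theta\ge2b,\qquad |\partial_b\theta|\gtrsim\langle u\rangle^{-2}/\sqrt{1-b^2}.$$
So $\sigma\le C\langle u\rangle^4$ and $h\langle u\rangle\le C$, as required.

Otherwise $\ell\asymp|u|^{-a/2}$ and $\theta\asymp\langle\xi\rangle^{-s}$, where $\xi=b/\ell$. Take $b_1=C_1\ell\langle\xi\rangle$, with $C_1$ so large that $\Phi(b_1/\ell)\le\Phi(\xi)/2$. The right side of (2.3) is at least $\Phi(\xi)/(2b_1)$. Indeed, if $b_1\le1$ we integrate over $[b,b_1]$, and in every case the right side is at least $\Phi(\xi)$.

Thus $|\partial_b\theta|\gtrsim\ell^{-1}\langle\xi\rangle^{-s-1}$. Integrating from $b=0$ gives $\pi-\theta\gtrsim\xi/\langle\xi\rangle$. Therefore $\sigma\le C\ell^2\langle\xi\rangle^{2s+2}$. This is (2.1), because $h|u|\asymp|u|^2\langle\xi\rangle^{-s}\gtrsim1$. ∎

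## 3. The Boltzmann process

In this section $V_t$ has generator $L$.

**Lemma 4.** Let $p\ge1$, $p\ne\alpha$, and $\phi=\min(\langle\cdot\rangle,K)^p$. For $\langle v\rangle\le K$,
$$L\phi(v)\le C_pK^{(p-\alpha)_+}-C_p^{-1}\langle v\rangle^{p+1-a}.\tag{3.1}$$
If $p<\alpha$, one may take $K=\infty$, with first term $C_p$.

*Proof.* For $|w|\le|v|$, bound the increment above by $\langle v'\rangle^p-\langle v\rangle^p$, whose absolute value is at most $C\langle v\rangle^{p-1}\bar h$. For fixed $w$ and $\beta$, we have $|v'|/|v|\to\cos\vartheta(\beta)$ as $|v|\to\infty$. By dominated convergence in $(w,\beta)$, this part is at most $-(\Psi(p)+o(1))|v|^{p+1-a}$. It is bounded for bounded $v$.

For $|w|>|v|$, the increment is at most $C\bar h\min(\langle w\rangle,K)^{p-1}$. By Lemma 3(iii), this part is at most
$$C\int_1^\infty W^{-\alpha}\min(W,K)^{p-1}dW\le CK^{(p-\alpha)_+}.\qquad∎$$

The case $p=1$ shows that the process does not explode.

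### Regeneration

Choose a centred closed ball $B$ outside which $L\langle v\rangle\le-1$ and $L\langle v\rangle^a\le-1-C^{-1}\langle v\rangle$. Let $m$ be the uniform law on a centred closed shell disjoint from $B$. By Lemma 3(iv), there is $\nu_0>0$ such that the jump kernel from every $v\in B$ dominates $2\nu_0m$.

We may therefore mark certain jumps as *regenerations*. They occur at rate $\nu_01_B(V_t)$ and produce a velocity of law $m$, independent of the past. They cut the path into independent cycles. For the first regeneration time $\Theta$, put
$$Y=\int_0^\Theta V_t\,dt,\qquad \mathcal L=\int_0^\Theta\langle V_t\rangle\,dt,\qquad \bar\Theta=E_m\Theta .$$
We call $\int\langle V\rangle\,dt$ the *length* of a piece of path. With $\chi=(q-4)/2<1$, we have
$$E_v\mathcal L\le C\langle v\rangle^a,\qquad \sup_tE_v\langle V_t\rangle\le C\langle v\rangle,\qquad E_v\int_0^T\langle V_t\rangle^{1+\chi}dt\le C(T+\langle v\rangle^{a+\chi}).\tag{3.2}$$

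To see this, note that the mean time spent in $B$ before $\Theta$ is at most $1/\nu_0$. Dynkin's formula with $p=a$ gives the first bound. With $p=1$ it gives $E_v[\langle V_t\rangle;t<\Theta]\le\langle v\rangle+C$. Decomposing at the last regeneration gives $E_v[\langle V_t\rangle;t\ge\Theta]\le\nu_0E_m\mathcal L$, which completes the second bound. The third follows from (3.1) with $p=a+\chi$.

A regenerative process whose cycle duration has a density and a finite mean converges in total variation to its normalised cycle occupation measure [A, Ch. VI]. This applies here from every starting point. The limit is absolutely continuous by (2.1), and it is the unique invariant law $F$.

**Proposition 5.** Under $P_m$, the vector $Y$ is isotropic, and
$$\lim_{x\to\infty}x^\gamma P_m(|Y|>x)=\bar\Theta A_0E|\mathcal Y|^\gamma,\qquad P_m(\mathcal L>x)\le Cx^{-\gamma}.$$

*Proof.* Isotropy follows from the construction.

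*Step 1: under $P_{Re}$, $R^{-a}Y$ converges in law to $\mathcal Y$ as $R\to\infty$.*

Use the clock $d\lambda=|V|^{1-a}dt$, and stop if $|V|\le\sqrt R$. Write $V=RG^R_\lambda e$. Each collision multiplies $G^R$ on the right by a dilation times the minimal rotation that produces the new direction.

In this clock, collisions have intensity $(|u|/|v|)^{1-a}g(w)\,dw\,d\beta$. Fix $J$ and a bounded clock interval $[0,S]$. With probability tending to one, the collisions with $|w|,|\beta|\le J$ can be coupled to a Poisson process with intensity $g(w)\,dw\,d\beta\,d\lambda$ on that set. By Lemma 3(ii), their factors converge to $M(\beta)$.

The other collisions add to $\sum h/|v|$ at mean rate at most
$$C\iint_{|w|>J\text{ or }|\beta|>J}\langle w\rangle g(w)\min(1,|\beta|^{-s})\,dw\,d\beta .$$
This tends to zero as $J\to\infty$, uniformly in $R$. The group $\mathbb R_+\times SO(3)$ has a bi-invariant Riemannian metric. So deleting these factors moves the product by at most $C\sum h/|v|$, whenever this sum is below $1/2$. The same estimate applies to $G$.

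Letting $R\to\infty$ and then $J\to\infty$ shows that $G^R$ converges in law to $G$ on $[0,S]$. In particular, the probability of stopping tends to zero. The displacement up to clock time $S$ is $R^a\int_0^S|G^R_\lambda e|^{a-1}G^R_\lambda e\,d\lambda$. By (3.2), the remaining length has conditional mean at most $C\langle RG^R_Se\rangle^a$. Since $G_Se\to0$ as $S\to\infty$, Step 1 follows.

*Step 2: the first large speed.*

Let $\mu(dr)=A_0\alpha r^{-\alpha-1}dr$. Let $f$ be continuous with $|f(r)|\le C\min(r,1)^p$ for some $p>\alpha$. For fixed $v$,
$$K^\alpha\iint f(\langle v'\rangle/K)\,|u|g(w)\,db\,dw\to\int f\,d\mu\qquad(K\to\infty).\tag{3.3}$$
Indeed, collisions with $h\le2\langle v\rangle$ contribute $O(K^{\alpha-p})$. For the others, use the variables $\tilde w=w/K$ and $\beta$. Then $\langle v'\rangle/K\to|\tilde w|\sin\vartheta(\beta)$. The integrand is dominated by the integrable function
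$$C|\tilde w|^{2-a-q}\min(|\tilde w|,1)^{p-1}\min(1,|\beta|^{-s}).$$

Let $\tau_K$ be the first time that $\langle V\rangle>K$, and put
$$\pi_K=K^\alpha P_m\big(\tau_K<\Theta,\ \langle V_{\tau_K}\rangle/K\in\cdot\big).$$
Take a bounded continuous $f\ge0$ that vanishes on $[0,1]$. The compensation formula, (3.3) and Fatou's lemma give $\liminf\int f\,d\pi_K\ge\bar\Theta\int f\,d\mu$.

For the upper bound, take $\phi$ from Lemma 4 with $p>\alpha$. Dynkin's formula gives
$$\pi_K(\mathbb R_+)\le C_pK^{\alpha-p}+E_m\int_0^{\tau_K\wedge\Theta}K^{\alpha-p}L\phi(V_t)\,dt .$$
The integrand is bounded above by (3.1), and it converges to $A_0p/(p-\alpha)$ by (3.3). Apply the reverse Fatou lemma and then let $p\to\infty$. This gives $\limsup\pi_K(\mathbb R_+)\le\bar\Theta A_0$. Hence $\pi_K$ converges weakly to $\bar\Theta\mu|_{(1,\infty)}$.

*Step 3: conclusion.*

Let $\mathcal L_K$ be the length up to $\tau_K\wedge\Theta$. The Markov property, (3.2), and (3.1) with $p=2a$ give
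$$E_m\mathcal L_K^2\le CE_m\int_0^{\tau_K\wedge\Theta}\langle V_t\rangle^{1+a}dt\le CK^{2a-\alpha}.$$
Taking $K=x^{1/a}$ and using Step 2 proves the bound on $\mathcal L$.

Now take $K=(\zeta x)^{1/a}$ with $\zeta>0$ fixed. Let $Y'$ be the displacement between $\tau_K$ and $\Theta$. By Steps 1 and 2, for every $y>0$,
$$x^\gamma P_m(\tau_K<\Theta,|Y'|>yx)\to\bar\Theta A_0E\min\big(\zeta^{-\gamma},y^{-\gamma}|\mathcal Y|^\gamma\big).$$
Also $x^\gamma P_m(\mathcal L_K>\zeta'x)\le C\zeta^{2-\gamma}/\zeta'^2$. Take $y=1\pm\zeta'$, let $\zeta\to0$, and then let $\zeta'\to0$. ∎

## 4. Two comparison processes

We build a *basic* process for Theorem 2 and a *refined* process for Theorem 1. The refined process is used for small $\delta$, with parameters
$$H=\delta^{-1/200},\qquad \Lambda=H^{\chi/16},\qquad t_1=\delta\Lambda^{14},\qquad t_2=\delta^{1/4}.$$
Note that $t_1\Lambda^2\le\delta H$.

### Construction

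Identify each background particle with its free trajectory, called a *line*. Let $\Pi_1$ be the Poisson process of these lines. Each comparison process $(X,V)$ starts at $X(0)=0$ and consists of episodes.

At the start of episode $k$, delete from $\Pi_k$ the lines that lie in the ball. The tagged particle makes a free *flight*, with velocity $v$, until a *first line* enters the ball, with velocity $w$. A *block* follows.

* In the basic process, or if $\max(|v|,|w|)>\Lambda$, the block is the two-body encounter. We call it *plain*.
* Otherwise the block is the two-body encounter followed by free motion for time $t_1$. We call it *paused*, unless the next case occurs.
* If another line of speed at most $H$ enters during that encounter or pause, we include the first such line, called the *second line*. We then run the three-body motion until time $t_2$ after the start of the block. This block is a *cluster*.

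All other lines are ignored. At the end of the block, discard the background particles used.

The three-body motion is well defined almost surely, although the force jumps at the boundary of the ball. It is unique and preserves volume as long as crossings are transversal. In a region of bounded energy and positions, the $\zeta$-neighbourhood of the tangency set has volume $O(\zeta^2)$. An orbit reaching tangency spends time at least of order $\zeta$ there. So such orbits form a null set. By Galilean invariance, this holds for every fixed $v$.

Let $E_k$ be the set of lines that touch the closed ball during episode $k$. It contains finitely many points of $\Pi_k$, and changing $\Pi_k$ outside $E_k$ does not change $E_k$. For such a stopping set, the process outside $E_k$ is conditionally Poisson with its original intensity [LPY, Thm A.3]. Obtain $\Pi_{k+1}$ by resampling $\Pi_k$ independently on $E_k$. It is a Poisson background independent of the first $k$ episodes.

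Lines not yet met in an episode enter the ball with conditional intensity at most
$$|V(t)-w|\,g(w)\,dt\,dw\,db,\tag{4.1}$$
with equality during the flight.

A line that has never touched the ball is never resampled. By induction on the episodes, the comparison process equals the mechanical process until the first of the following *failures*.

1. **Overlap:** a background particle is in the ball at time zero. This has probability at most $C\delta$.
2. **Intrusion:** an ignored line enters during a block.
3. **Return:** a discarded particle, moving freely, is in the closed ball at some time after its block.
4. **Shadow:** a first or second line had touched the ball in an earlier episode.

### Basic estimates

Let $\tilde V$ be the velocity process in *flight time*, that is, with the blocks cut out. It is a Markov jump process. All rates below refer to flight time. Any block begun by real time $T$ has begun by flight time $T$.

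In the basic case, $\tilde V$ is the Boltzmann process.

In the refined case, a block with $|v|,|w|\le\Lambda$ becomes a cluster with conditional probability at most $C\Lambda t_1$. So clusters occur at rate at most $C\delta H$. Speeds in a cluster are at most $CH$. Thus, for $p<\alpha$, the generator applied to $\langle v\rangle^p$ differs from $L\langle v\rangle^p$ by $O(\delta H^5)=o(1)$. The jumps that are not clusters still dominate $\nu_0m$ on $B$, and we choose the regenerations among them. Hence **(3.2) holds for $\tilde V$**, uniformly in small $\delta$.

In a cluster, conservation of energy bounds the force by $CH^{2+2/s}/\delta$. So a cluster has $\mathcal K\le D\le CH^3t_2/\delta$, and clusters contribute to either quantity at mean rate at most $CH^4t_2\le C$.

By Lemma 3(iii) and $a\ge1$, the other blocks produce turning at mean rate at most $C$, and variation at mean rate at most $C\langle v\rangle$. Therefore, in real time,
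$$E_v\mathcal K[0,r]\le Cr,\qquad E_vD[0,r]\le Cr\langle v\rangle.\tag{4.2}$$
By Lemma 3(i), the total length of the blocks grows at mean rate at most
$$C\delta\langle v\rangle\quad\text{(basic)},\qquad C\delta H\langle v\rangle\quad\text{(refined)}.\tag{4.3}$$

## 5. Returns and shadows

Let $Z:[0,T]\to\mathbb R^3$ be a path with $Z(0)=0$ and Lipschitz velocity. Let $D$ and $\mathcal K$ be its variation and turning. Put
$$A(r)=Z(r)/r,\qquad \mathfrak m(dr)=|d\mathbf e(A(r))|.$$
Part (a) below is the classical bound on the viewing angle of a curve by its total curvature; see [R].

**Lemma 6.**

(a) For nonincreasing $f\ge0$, $\int f\,d\mathfrak m\le\int f\,d\mathcal K$.

(b) Suppose that $\dot Z=v$ on $[0,r_0]$, and that $|Z(r)-rw|\le2\delta$ for some $r\ge r_0$. With $\Delta=|v-w|$,
$$1\le1_{\{r_0\Delta\le16\delta\}}+\frac{2D[0,\delta]}\Delta+C\langle w\rangle^2\int_{r\ge\delta}\frac r\delta\,1_{\{|A-w|\le8\delta/r\}}\,d\mathfrak m.\tag{5.1}$$
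Let $\perp$ denote projection orthogonal to a given unit vector $\omega$. With $\Delta=|(v-w)^\perp|$,
$$1\le1_{\{r_0\Delta\le16\delta\}}+\frac{2D[0,\delta]}\Delta+C\langle w\rangle\langle w^\perp\rangle\int_{r\ge\delta}\frac r\delta\,1_{\{|(A-w)^\perp|\le8\delta/r\}}\,d\mathfrak m.\tag{5.2}$$

(c) Let $0<\ell\le r_1$ and $W\ge1$. The set of $|w|\le W$ such that $|Z(r)-rw|\le\ell$ for some $r\ge r_1$ has volume at most $CW^2(\ell/r_1)^2(1+\mathcal K[0,T])$.

*Proof.* (a) The point $\mathbf e(A(r))$ is the radial projection of $(r,Z(r))$. It moves along the sphere directly towards $\mathbf e(\dot Z(r))$. The angle between these two points starts at zero, and its differential is at most $d\mathcal K-d\mathfrak m$. So $\mathfrak m[0,r]\le\mathcal K[0,r]$ for every $r$, which gives (a).

(b) For any orthogonal projection $Q$, differentiation gives $|d(QA)|\le\langle A\rangle\langle QA\rangle\,d\mathfrak m$. For (5.1) put $\psi=|A-w|$. For (5.2) put
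$$\psi=|(A-w)^\perp|+\frac{|\omega\cdot(A-w)|}{\langle\omega\cdot w\rangle}.$$
On $\{\psi\le8\}$ we have $|d\psi|\le C\langle w\rangle^2d\mathfrak m$ in the first case, and $|d\psi|\le C\langle w\rangle\langle w^\perp\rangle d\mathfrak m$ in the second.

Suppose that the first two terms sum to less than one. On $[r_0,\max(r_0,\delta)]$ we have $|A-v|\le D[0,\delta]<\Delta/2$, and so $r\psi>8\delta$. At the time in the hypothesis, $r\psi\le4\delta$. Thus $r\psi$ descends from $8\delta$ to $4\delta$ after time $\delta$. Since $d(r\psi)\ge-r|d\psi|$, both inequalities follow.

(c) Outside the ball $|w-A(r_1)|\le2\ell/r_1$, the function $r|A-w|$ must descend from $2\ell$ to $\ell$ after $r_1$. Argue as in (b), integrate over $w$, and use (a). ∎

**Lemma 7.** Let $T\le\delta^{-2}$ and $W\ge1$. From velocity $v$, consider the plain or paused blocks with $\langle w\rangle\ge W$ whose particle returns within time $T$. They occur at mean rate at most $C\delta|\log\delta|\langle v\rangle W^{4-q}$.

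*Proof.* Treat the two types of block separately. By dyadic summation, we may assume $W\le\langle w\rangle<2W$. Let $Z$ be the displacement from the end of the encounter. Its law depends only on $v'$. Apply (5.2) to $v',w'$, with $\omega$ the direction of the kick and $r_0$ the time to the next block. Here $\Delta=|u|\cos(\theta/2)\ge|u||b|$.

The next flight has exponential duration with rate $\nu(v')$. Together with (4.2), this shows that the first two terms have mean at most $C\delta\langle v'\rangle/\Delta$. They contribute at most
$$C\delta\int_{\langle w\rangle\ge W}(\langle v\rangle+\langle w\rangle)g(w)\,dw\int\frac{db}{|b|}\le C\delta\langle v\rangle W^{4-q}.$$

For the third term, use (2.1). For fixed $(h,\omega)$, the law of $Z$ does not depend on $z$. The indicator confines $z$ to a disc of radius $8\delta/r$. Lemma 6(a) and (4.2) give
$$E\int_0^T\min(1,\delta/r)\,d\mathfrak m\le C\delta|\log\delta| .$$
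So the third term contributes at most $C\delta|\log\delta|\,I$, where
$$I=\iint\sup_z\big[\sigma\,g(w)\langle w'\rangle\langle z\rangle\big]\,h\,dh\,d\omega .$$
The supremum is over those $z$ for which $W\le\langle w\rangle<2W$.

Put $M=\langle v\rangle+W$. Then $h\le\langle u\rangle\le3M$, $\langle z\rangle\le2W$ and $\langle w'\rangle\le2W+h$. Moreover $|v\cdot\omega+h|=|w\cdot\omega|\le2W$. For fixed $h$, this confines $\omega$ to a set of area at most $CW/M$. Hence
$$I\le C\frac{W^{2-q}}M\int_0^{3M}\frac{M^4(W+h)h\,dh}{(1+hM)^{2+a/2}}\le C\frac{W^{2-q}}M\big(WM^2+M^{3-a}\big)\le C\langle v\rangle W^{4-q}.\qquad∎$$

**Lemma 8.** Assign to each block a *charge*:
$$C\delta(1+\bar h)\ \text{ if plain},\qquad C\frac{\delta^2}{t_1}(1+\bar h)\ \text{ if paused},\qquad CH^4t_2\ \text{ if a cluster}.$$
The expected number of shadowed first lines up to flight time $T$ is at most the expected total charge up to that time.

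*Proof.* At a time $t$ in a flight with velocity $v$, use the backward path $Z(r)=X(t)-X(t-r)$. Let $r_0$ be the time since the last block, plus $t_1$ if that block was paused. An entering line cannot have touched the ball during this straight motion. So a shadowed line satisfies the hypothesis of (5.1).

Integrate (5.1) against $\pi|u|g(w)\,dw$, and use $|u|\langle w\rangle^2g(w)\le C\langle v\rangle$. The shadow rate is at most
$$\pi\int_{r_0|u|\le16\delta}|u|g(w)\,dw+CD[0,\delta]+C\langle v\rangle\int\min(1,\delta/r)^2\,d\mathcal K .$$
Integrate over flight time, and attribute each term to the earlier block that produces it. Consider a block with outgoing velocity $v'$, variation $D$ and turning $\mathcal K$.

* The first term, integrated over the next flight, is at most $C\delta$. After a pause it is at most $C\delta(\delta/t_1)^3$.
* The second contributes at most $C\delta D$. After a pause it contributes nothing.
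* By (3.2), the third has conditional mean at most $C\delta\mathcal K\langle v'\rangle$, since real time lags are at least flight time lags. After a pause all lags are at least $t_1$, which gains a factor $\delta/t_1$.

For a two-body encounter, Lemma 3(iii) gives $D+\mathcal K\langle v'\rangle\le C\bar h$. For a cluster, the same quantity is at most $CH^4t_2/\delta$. ∎

By (4.1), a plain block has on average at most $C\delta(\langle v\rangle+\langle w\rangle)/\langle u\rangle$ intrusions. Therefore plain blocks with $\langle w\rangle\ge W$ produce intrusions, returns and charge at total mean rate at most
$$C\delta|\log\delta|\langle v\rangle W^{4-q}.\tag{5.3}$$

## 6. Proof of Theorem 2

Put $T=ct$. We may assume $T\le1/\delta$. Use the basic process, started with velocity $v$. By (5.3) with $W=1$ and (3.2), a failure occurs before $T$ with probability at most $C\mathcal E\langle v\rangle$. This proves (a).

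For (b), let $u_j$ be the relative velocities of the collisions up to flight time $T$. We have
$$\int(e^{1/\langle u\rangle}-1)|u|g(w)\,dw\le C,\qquad\text{and hence}\qquad E\exp\sum_j\langle u_j\rangle^{-1}\le e^{CT}.$$
By Lemma 3(i), outside an event of probability $\delta$, the total duration of the blocks is at most $d_0=C\delta(T+|\log\delta|)\le C\mathcal E$. By (3.2), the probability of a jump of $\tilde V$ in $[T-d_0,T]$ is at most $Cd_0\langle v\rangle$.

Outside these events and the failure event, the mechanical and Boltzmann velocities agree at time $T$. Their displacements differ by at most $d_0|\tilde V_T|$ plus the length of the blocks. By (3.2) and (4.3), this has mean at most $C\mathcal E\langle v\rangle$. Returning to the original units divides it by $c\ge1$.

The law of the coupled displacements and velocities does not depend on the initial position. We conclude by integrating over $v$ and using
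$$\|f_0(\cdot+y,v)-f_0(\cdot,v)\|_{L^1_x}\le|y|\,\|\nabla_xf_0(\cdot,v)\|_{L^1_x}.\qquad∎$$

## 7. The coupling beyond time $1/\delta$

**Proposition 9.** Let $|V(0)|\le R$ and $1\le T\le\delta^{-5/4}$. For small $\delta$, the refined process fails before time $T$ with probability at most
$$C_R\big(\delta H+T\delta|\log\delta|\Lambda^{-\chi}\big).\tag{7.1}$$

*Proof.* By (3.2), the expected number of blocks is at most $CT$. Since $\delta^{1/4}H^{30}=\delta^{1/10}\le\Lambda^{-\chi}$, any term bounded by $CT\delta^{5/4}H^{30}$ is within (7.1).

*Step 1: plain blocks, intrusions, and shadowed first lines.*

A plain block has $|v|>\Lambda$ or $|w|>\Lambda$. By (5.3) and the last bound in (3.2), plain blocks contribute at most $CT\delta|\log\delta|\Lambda^{-\chi}$.

The other blocks have expected total charge at most $CT\delta\Lambda^{-14}+CT\delta H^5t_2$. In such a block, an intrusion before a second line enters must have speed above $H$. The expected number of these is at most $CTt_1H^{4-q}=CT\delta\Lambda^{-18}$. The expected number of later intrusions in clusters is at most $CT\delta H\cdot Ht_2$.

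It remains to treat returns from paused blocks, shadowed second lines, and returns from clusters.

*Step 2: a density bound for most flights.*

For $1\le M\le H$, call a flight *$M$-regular* if the preceding block is not a cluster and has $|v|,|w|\le M$ and $h\ge M^{-3}$. By (2.1), the kernel of these jumps has density at most $CM^4/h\le CM^7$ in $v'$. Flights have bounded mean duration. So the expected occupation measure of $M$-regular flights satisfies
$$E\int_0^T1_{\{\text{the flight is }M\text{-regular},\ \tilde V_t\in dv\}}\,dt\le CTM^7\,dv.\tag{7.2}$$

Two-body jumps with $|v|,|w|\le M$ and $h<M^{-3}$ have rate at most $CM^4\int_0^{M^{-3}}h\,dh\le CM^{-2}$. By (3.2), the expected number of blocks with $\max(|v|,|w|)>M$ is at most $CTM^{-\chi}$. Clusters have rate at most $C\delta H$. Thus
$$E\,\#\{\text{flights that are not }M\text{-regular}\}\le1+CTM^{-\chi}.\tag{7.3}$$

*Step 3: returns from paused blocks.*

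Each flight has bounded conditional mean length, since $\nu(v)\asymp\langle v\rangle$. By Lemma 7 and (7.3), paused blocks following flights that are not $\Lambda$-regular contribute at most $C\delta|\log\delta|(1+T\Lambda^{-\chi})$.

Scattering preserves $v+w$ and $|u|$, and it commutes with rotations. So the image of $dv\,dw\,db$ under $(v',w')$ is $\pi\,dv'dw'$. By (7.2), the outgoing pairs of the remaining paused blocks have intensity at most $CT\Lambda^8\,dv'dw'$, supported in $|v'|,|w'|\le2\Lambda$.

Apply (5.1) to the path from the end of the encounter. Its law depends only on $v'$, and it is straight for time $t_1$.

The first term requires $|u|\le16\delta/t_1$ and has mean at most $C\delta\Lambda/|u|$. Integrated against the collision rate, it contributes at most $CT\delta\Lambda(\delta/t_1)^3$. The second term vanishes. For the third, integrate first over $w'$ and then over $v'$. By Lemma 6(a) and (4.2), the result is at most
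$$CT\Lambda^{13}\sup_{v'}E\int_{r\ge t_1}(\delta/r)^2\,d\mathcal K\le CT\Lambda^{13}\delta^2/t_1=CT\delta/\Lambda .$$

*Step 4: good clusters and their shadows.*

Call a cluster *good* if the preceding flight is $H$-regular and lasts at least $t_2$. A flight with speed at most $\Lambda$ is shorter than $t_2$ with probability at most $C\Lambda t_2$. By (7.3), the expected number of other clusters is at most
$$C\Lambda t_1\big(1+TH^{-\chi}+T\Lambda t_2\big)\le C\delta H+CT\delta/\Lambda+CT\delta^{5/4}H .$$
We may therefore consider only good clusters.

By (4.2), the total turning up to $T$ exceeds $\delta^{-5/4}$ with probability at most $CT\delta^{5/4}$. Stop when this happens.

A shadowed second line of a good cluster touched the ball at least $t_2$ earlier. Apply Lemma 6(c) to the backward path, with $\ell=2\delta$. Given the past, the velocity of such a line lies in a set of volume at most $CH^2\delta^{1/4}$. By (4.1), the expected number of these shadows is at most $CTt_1H^3\delta^{1/4}$.

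*Step 5: returns from good clusters.*

Put the origin of space and time at the tagged particle at the start of the cluster. Label the tagged particle $0$ and the others $1,2$. Continue their isolated three-body motion $(x_i,v_i)$ for all $t\ge0$. Put $y_i=x_i-x_0$ and $r_i=|y_i|/\delta$.

Newton's equations give the classical dispersive identity (compare [IR]):
$$\frac d{dt}\Big[\sum_{i=0}^2|x_i-tv_i|^2+2t^2\sum_{i=1}^2U(r_i)\Big]=2t\sum_{i=1}^2\big(2U(r_i)+r_iU'(r_i)\big)\le0 .$$
The sign follows from $s\ge2$. The second line enters within time $2t_1$, so all initial positions are $O(Ht_1)$. Therefore
$$|x_i(t)-tv_i(t)|\le\ell:=C_2Ht_1\le CH^2\delta\qquad(t\ge0).\tag{7.4}$$
Since $(x_i/t)'=-(x_i-tv_i)/t^2$, each velocity oscillates by at most $3\ell/t_2$ on $[t_2,\infty)$.

We claim that, for every Borel set $\mathcal B\subset\mathbb R^9$,
$$E\,\#\{\text{good clusters with }(v_0,v_1,v_2)\in\mathcal B\text{ throughout }[t_2,t_2+t_1]\}\le CT\delta H^{18}|\mathcal B|.\tag{7.5}$$

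The flow in the variables $(y_1,y_2,v_0,v_1,v_2)$ preserves volume. Its flux measure on the entrance section $|y_1|=\delta$ is $\delta^2|u|\,db\,dv_0\,dv_1\,dy_2\,dv_2$. The second line has intensity at most $C\delta^{-2}dy_2\,dv_2$. By (7.2), the starting states of good clusters therefore have intensity at most $CTH^7\delta^{-4}$ times the flux measure.

Each such state has a free past of duration $t_2>t_1$, with both particles outside the ball. So the orbit segments over $[t_2,t_2+t_1]$ issued from distinct starting states are disjoint. The volume they sweep is $t_1$ times their flux.

By (7.4), these segments lie in the region $|y_i-t_2(v_i-v_0)|\le C\ell$ for $i=1,2$. The part of this region with velocities in $\mathcal B$ has volume at most $C\ell^6|\mathcal B|$. Finally,
$$H^7\delta^{-4}\ell^6/t_1\le C\delta H^{13}(t_1/\delta)^5\le C\delta H^{18}.$$
This proves (7.5).

Call a good cluster *slow* if, in the isolated motion, $|y_i(t)|\le\delta$ for some $i$ and some $t\ge t_2$. By (7.4), $|v_i-v_0|\le3\ell/t_2$ at that time. Hence $|v_i-v_0|\le9\ell/t_2$ throughout $[t_2,\infty)$. By (7.5), the expected number of slow clusters is at most
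$$CT\delta H^{18}\cdot H^6(\ell/t_2)^3\le CT\delta^{13/4}H^{30}.$$

For the other good clusters, the isolated motion is free after $t_2$. By (7.5), their outgoing velocities have intensity at most $CT\delta H^{18}\,dv_0\,dv_1\,dv_2$.

Define $Z(r)=rv_0$ for $r\le t_2$, and continue $Z$ with the increments of the comparison process after the cluster. The conditional law of $Z$ depends only on $v_0$. By (7.4), a return of particle $i$ implies $|Z(r)-rv_i|\le3\ell$ for some $r\ge t_2$. By Lemma 6(c) and (4.2), the set of such $v_i$ has mean volume at most $CH^2(\ell/t_2)^2T$. Integrating over the other two velocities bounds the expected number of these returns by
$$CT\delta H^{18}\cdot H^6\cdot H^6\delta^{3/2}T\le CT\delta^{5/4}H^{30}.$$
All failures have now been counted. ∎

## 8. Proof of Theorem 1

By truncation, we may assume that the initial speed is bounded. Condition (1.1) implies $\delta\to0$. Also
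$$\Lambda^{-\chi}=\delta^{(q-4)^2/12800},\qquad \eta<(q-4)^2/12800 .$$
So for fixed $\tau_0$, the bound (7.1) tends to zero at $T=\tau_0c^\gamma$. It suffices to prove the theorem for the refined process. The rescaled displacement is $X(c^\gamma\tau)/c$.

**(a)** Couple each cycle of $\tilde V$ with a Boltzmann cycle having the same initial velocity. They agree until the first cluster. There the Boltzmann cycle uses the two-body outcome, and it continues independently. Apart from the initial cycle, which has bounded mean length, the Boltzmann cycles $(\Theta_k,Y_k,\mathcal L_k)$ are i.i.d.

A cycle contains a cluster with probability at most $C\delta H$. By (3.2), both versions then have remaining mean length at most $CH^a$. By (4.3), the blocks add mean length at most $C\delta H$. Thus the real durations, displacements and lengths of the coupled cycles differ in mean by at most
$$C\delta H^3\le\delta^{3/4}.\tag{8.1}$$
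Over $O(c^\gamma)$ cycles the total mean discrepancy is $o(c)$, because $c^{\gamma-1}\le c^{\gamma/2}\le\delta^{-(1+\eta)/2}$.

Proposition 5 and isotropy give
$$1-Ee^{ik\cdot Y_1}\sim\bar\Theta\kappa|k|^\gamma\qquad(k\to0).$$
Here we used $\int_0^\infty(1-\cos x)\gamma x^{-\gamma-1}dx=\Gamma(1-\gamma)\cos(\pi\gamma/2)$, and that the mean of $|\omega\cdot e|^\gamma$ over the unit sphere is $1/(1+\gamma)$. By the classical functional limit theorem for i.i.d. sums,
$$S_c(\tau)=c^{-1}\sum_{1\le k\le c^\gamma\tau/\bar\Theta}Y_k$$
converges in the Skorokhod topology to the stated Lévy process.

The number of cycles completed by real time $c^\gamma\tau$ is $c^\gamma(\tau/\bar\Theta+o(1))$ in probability. Over any deterministic window of $o(c^\gamma)$ indices, the partial sums oscillate by $o(c)$ in probability. By Proposition 5, the largest $\mathcal L_k$ in the window is also $o(c)$ in probability. Hence $X(c^\gamma\tau)/c-S_c(\tau)\to0$ in probability for each $\tau$.

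The same bounds over $O(c^\gamma)$ indices show that the supremum of this difference on $[0,\tau_0]$ is tight. So the difference also tends to zero in $L^p$, in probability. This proves (a).

**(b)** Put $t=c^\gamma\tau$ and fix $S>1$. Let $t^*$ be the starting time of the first regenerating block after $t-2S$. Such blocks start at rate at most $\nu_0$ and last less than one. Let $\hat\Theta$ be the real duration of a cycle. Decomposing at the last regenerating block before $t-2S$ gives
$$P(t^*>t-S)\le o(1)+\nu_0\int_S^\infty P(\hat\Theta+1>r)\,dr .$$
By (8.1), the right side converges to $\nu_0E_m(\Theta+1-S)_+$. This tends to zero as $S\to\infty$.

Suppose that $r=t-t^*\in[S,2S]$. Given $t^*$ and the path before it, the velocity after the block has law $m$. By (3.2) and (4.3), the following hold with probability $1-o(1)$, uniformly in $r$:

* no cluster occurs in the next $r$ units of flight time;
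* the blocks in this period have total duration at most $\delta^{1/2}$;
* no jump occurs in its last $\delta^{1/2}$ units of flight time.

Hence the conditional law of $V(t)$ is within
$$o(1)+\sup_{r\ge S}\|P_m(V_r\in\cdot)-F\|_{TV}$$
of $F$, where $V_r$ is the Boltzmann process. The supremum tends to zero as $S\to\infty$. On the same event, $(X(t)-X(t^*))/c\to0$ in probability.

First let $f_0=\rho_0(x)\varphi(v)$. The initial position is then independent of $(X,V)$. By continuity of translations in $L^1$, replacing $X(t)$ by $X(t^*)$ on $\{t^*\le t-S\}$ changes the joint law of position and velocity by $o(1)$ in total variation. For the same reason, convolution with $\rho_0$ turns the weak convergence in (a) into $L^1$ convergence. Letting $c\to\infty$ and then $S\to\infty$ proves (b) for product data.

Finite mixtures of product densities with bounded velocity support are dense among probability densities. Both evolutions contract total variation. This proves (b) in general.

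**(c)** Consider encounters with $v\in B$, $1\le|u|\le2$ and $|b|\le1/2$. While $\tilde V\in B$, they occur at a rate bounded below. They last at least $\delta/C$, and the tagged speed is bounded during the encounter and the preceding flight.

Choose a large constant $C_3$. Consider the lines with speed in $[C_3,2C_3]$ that lie in the ball at the midpoint of the two-body encounter. They move too fast to have touched the ball during the preceding flight. Their total intensity is at least $\delta/C$. If one is present, a second line enters during the encounter, and a triple encounter occurs.

So blocks containing a triple encounter occur at rate at least $C^{-1}\delta\,1_B(\tilde V)$. The times spent in $B$ in successive cycles are independent exponential variables of mean $1/\nu_0$. The number of cycles before real time $c^\gamma$ is of order $c^\gamma$. Thus, with probability tending to one, the compensator of the number of these blocks is at least $\delta c^\gamma/C$. This diverges, so the number of triple encounters tends to infinity in probability. ∎
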